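\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}

\title{Strong Lefschetz collections of the smallest size\\ on the Lagrangian Grassmannians $LG(n,2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

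\begin{document}
\maketitle

\section*{Introduction}

Beilinson's collection $(\OO,\OO(1),\ldots,\OO(n))$ on $\mathbb P^n$ has two properties beyond being full and exceptional. It is {\it strong}: there are no higher Ext-groups between its members. It is also a {\it Lefschetz collection} in the sense of \cite{Kuz}: it has the form $(\BB_0,\BB_1(1),\BB_2(2),\ldots)$ with $\BB_0\supset\BB_1\supset\ldots$. The first property describes the derived category by a finite-dimensional algebra. The second is used to study linear sections and cones, and is most useful when $\BB_0$ is small. We construct collections with both properties on the Lagrangian Grassmannian $X=LG(n,2n)$, $n\ge2$, over an algebraically closed field $k$ of characteristic zero.

The earlier work on $\Db(X)$ that is closest to ours is the following.

\smallskip\noindent
Polishchuk and Samokhin \cite{PS} found full exceptional collections of vector bundles for $n=4$ and $n=5$. These consist of twists of four and of six bundles, respectively.

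\smallskip\noindent
Kuznetsov and Polishchuk \cite{KP} constructed, for every $n$, an exceptional collection of length $2^n$ out of twists of certain homogeneous bundles $\EE^\la$. Its blocks are not nested.

\smallskip\noindent
Fonarev \cite{F-LG} proved that this collection is full, and gave a minimal Lefschetz collection for $n=5$. His survey \cite{F-surv} lists minimal Lefschetz collections for $n\le5$.

\smallskip\noindent
Fullness was extended to all symplectic Grassmannians by Guseva and Novikov \cite{GN}. Samokhin and van der Kallen \cite{SvdK} constructed full exceptional collections of complexes on all flag schemes.

\smallskip
Our main result is Theorem \ref{main-thm}. For every $n$ it gives an explicit full Lefschetz exceptional collection of homogeneous vector bundles on $X$ which is strong. In fact, $\Hom^{>0}(E,E'(t))=0$ for all $E,E'\in\BB_0$ and all $t\ge0$. The block $\BB_0$ has
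\begin{equation}\tag{$*$}\label{bn-eq}
b_n=\frac1{2(n+1)}\sum_{e\mid n+1,\ e\text{ odd}}\varphi(e)\,2^{(n+1)/e}
\end{equation}
elements, where $\varphi$ is Euler's function; for $n=2,\ldots,8$ these numbers are $2,2,4,6,10,16,30$. We prove that this is optimal: no full exceptional collection on $X$ consists of twists of fewer than $b_n$ objects.

The same argument shows that the whole Kuznetsov--Polishchuk collection is strong (Theorem \ref{family-thm}). It also settles when a periodic pattern like that of \cite{PS} for $n=5$ can occur. If $n+1=m\ell$, then $X$ has a full exceptional collection $(\cA,\cA(m),\ldots,\cA((\ell-1)m))$ exactly when $\ell$ is a power of $2$. This is also exactly the condition for the cone over $(X,\OO(m))$ to have a non-negatively graded noncommutative crepant resolution (Theorem \ref{cone-thm}). In particular, the Pl\"ucker cone over $LG(n,2n)$ has such a resolution for $n=3,7,15,\ldots$. We have not been able to drop the grading hypothesis from the non-existence statement.

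Two ideas go into the proof. The first is that the bundles $\EE^\la$ are the isotypic components of a single family of bundles parametrized by skew-symmetric forms. Each member of the family is a sum of irreducible bundles, so Bott's theorem and the acyclicity lemma give the vanishing that we need. The second is that our collection can be joined to the Kuznetsov--Polishchuk collection by a chain of exceptional collections in which one bundle changes at each step. Fullness then follows from Fonarev's theorem, with no further exact sequences. The plan of taking one Young diagram from each orbit of a cyclic group comes from Fonarev's work \cite{F-Gr} on ordinary Grassmannians. The cyclic action needed here is the one discovered by Suter \cite{Suter}.

\section{Consequences of Bott's theorem}

Let $V$ be a symplectic space of dimension $2n$, let $X=LG(V)$, and let $Q$ be the tautological quotient bundle. Put
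$$\OO(1)=\det Q,\qquad N=n+1,\qquad d=\dim X=n(n+1)/2.$$
Then $\omega_X=\OO(-N)$, and $K_0(X)$ has rank $2^n$. We write $\Hom^*$ for the sum of all Ext-groups. The transpose of a Young diagram $\la$ is denoted by $\la'$, so that $\la$ has $\la_1$ columns and $\la'_1$ rows. The Schur functor $S^eQ$ is defined for every integer sequence $e=(e_1\ge\ldots\ge e_n)$. For a diagram $\la$ with more than $n$ rows, $S^\la Q=0$.

\begin{thm}[Bott \cite{Bott}]\label{Bott-thm}
Put $x_j=e_{N-j}+j$ for $1\le j\le n$, so that $x_1<\ldots<x_n$. Then $H^*(X,S^eQ)=0$ unless the numbers $|x_j|$ are distinct and nonzero. If they are, the cohomology is concentrated in degree $\#\{i\le j: x_i+x_j<0\}$. It is one-dimensional when the $|x_j|$ are a permutation of $1,\ldots,n$.
\end{thm}

\begin{lem}\label{pigeon-lem}
Suppose that $H^*(X,S^eQ)\ne0$ and $1\le i\le j\le n$. If $e_{N-i}\ge-j$, then $e_{N-j}>-i$.
\end{lem}

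\begin{proof}
Otherwise $x_i\ge-(j-i)$ and $x_j\le j-i$. The $j-i+1$ numbers $|x_i|,\ldots,|x_j|$ are then at most $j-i$, so they cannot be distinct and nonzero.
\end{proof}

We will use Weyl's inequalities (see \cite{Fulton}): if the representation $S^c$ of $\GL(n)$ occurs in $S^a\ot S^b$, then $c_{i+j-n}\ge a_i+b_j$ whenever $i+j>n$. Let $\la,\mu$ be diagrams and let $S^eQ$ be a summand of $(S^\la Q)^*\ot S^\mu Q(-t)$. Applying the inequalities to this inclusion and to $S^\mu Q\subset S^\la Q\ot S^eQ(t)$, we get
\begin{align}
e_{N-i}+t&\ge-\la_i &&(1\le i\le n),\label{W1}\\
\mu_i&\ge\la_{i+j-1}+e_{N-j}+t &&(i,j\ge1,\ i+j\le N).\label{W2}
\end{align}

For $w\ge1$ and a diagram $\la$ with $\la_1\le w$, let $\pi_w(\la)$ be the diagram obtained by placing $w-1$ rows of length $w$ on top of $\la$.

\begin{lem}\label{Schur-lem}
Let $\la$ and $\mu$ be Young diagrams.

\noindent
(i) If $1\le t\le n$ and $\Hom^*(S^\la Q(t),S^\mu Q)\ne0$, then $\la_i+\mu'_{t+1-i}\ge N-t$ for $1\le i\le t$.

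\noindent
(ii) Let $t\ge0$, $w\ge\max(\la_1,1)$ and $\pi=\pi_w(\la)$. If $\Hom^*(S^\pi Q(t),S^\mu Q)\ne0$, then $\la_{t+i}\le\max(\mu_i-t,0)$ for all $i\ge1$.

\noindent
(iii) If $w=\la_1\ge1$, $\la_1+\la'_1\le N$ and $\pi=\pi_w(\la)$, then $\Hom^*(S^\pi Q,S^\la Q)=k[-\binom w2]$.

\noindent
(iv) If $t\ge0$ and $\la_1\le c$, then $\Hom^i(S^\la Q,S^\mu Q(t))=0$ for $i>\binom c2$.
\end{lem}

\begin{proof}
In each part $S^eQ$ denotes a summand of the relevant Hom-bundle that has nonzero cohomology.

\smallskip\noindent
(i) Suppose that the inequality fails for some $i$, and put $j=\la_i+t$. Then $i\le j\le n$ and $N-j>\mu'_{t+1-i}$, so $\mu_{N-j}\le t-i$. Now \eqref{W1} gives $e_{N-i}\ge-j$, while \eqref{W2} gives $e_{N-j}\le\mu_{N-j}-t\le-i$. This contradicts Lemma \ref{pigeon-lem}.

\smallskip\noindent
(ii) Put $j=t+w$, so that $\la_{t+i}=\pi_{i+j-1}$. Since $\pi$ has at most $n$ rows, this number is zero for $i>N-j$. So we may assume that $1\le i\le N-j$. By \eqref{W1} we have $e_n\ge-j$, hence $e_{N-j}\ge0$ by Lemma \ref{pigeon-lem}. Then \eqref{W2} gives $\mu_i\ge\la_{t+i}+t$.

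\smallskip\noindent
(iii) As in (ii), $e_n\ge-w$ and $e_{N-w}\ge0$. The entries of $e$ add up to $-w(w-1)$, so $e=(0^{N-w},(-w)^{w-1})$. The diagram $\pi$ has at most $n$ rows, so the multiplicity of this summand is the Littlewood--Richardson coefficient of $\pi$ in the product of $\la$ and the rectangle $(w^{w-1})$. It equals $1$, because $\pi'$ is the sum of the two transposed diagrams. Finally, $x=(1-w,\ldots,-1,w,\ldots,n)$, and Theorem \ref{Bott-thm} applies.

\smallskip\noindent
(iv) Here $e_n\ge-c$, so the negative $x_i$ are distinct elements of $[1-c,-1]$. If $i\le j$ and $x_i+x_j<0$, then $x_i<0$ and $|x_j|\le|x_i|$. For a given $i$ there are at most $|x_i|$ such $j$. Hence the degree is at most $1+\ldots+(c-1)$.
\end{proof}

\section{A family of bundles over the space of skew forms}

Homogeneous bundles on $X$ correspond to representations of the stabilizer $P$ of a point. Using the letter $Q$ also for the fiber at this point, write $V=Q^*\oplus Q$, and choose dual bases $(q_i)$ of $Q$ and $(u_i)$ of $Q^*$. The group $P$ is the semidirect product of $\GL(Q)$ and the abelian group of transformations $1+b$, where $b(u_i)=0$, $b(q_i)=\sum_jb_{ij}u_j$, and $(b_{ij})$ is symmetric.

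Let $W$ be a vector space with a basis $y_1,\ldots,y_w$. Let $S=\Sym(\we^2W)$ be the ring of functions on the space $\we^2W^*$ of skew forms, with generators $z_{\alpha\beta}=y_\alpha\we y_\beta$. On the free $S$-module
$$\mathbb E_W=\we^\bullet(Q\ot W)\ot S$$
consider the operators
$$D_b=\sum_{\alpha<\beta}\sum_{i,j}b_{ij}\,z_{\alpha\beta}\,\partial_{j\beta}\partial_{i\alpha},$$
where $\partial_{i\alpha}$ is the odd derivation dual to $q_i\ot y_\alpha$. In invariant terms, $D_b$ is the contraction with the $\we^2W$-valued skew form $(q\ot y,q'\ot y')\mapsto b(q,q')\,y\we y'$. These operators are nilpotent, commute with each other, and depend on $b$ in a $\GL(Q)$-equivariant way. Letting $1+b$ act by $\exp D_b$, we make $\mathbb E_W$ a $P$-module, functorial in $W$. Therefore
\begin{equation}\label{E-def}
\mathbb E_W=\bigoplus_{\la_1\le w}\EE^\la\ot S^{\la'}W
\end{equation}
for finite-dimensional $P$-modules $\EE^\la$ that do not depend on $W$. We denote the corresponding bundles by the same symbols. The Cauchy formula $\we^\bullet(Q\ot W)=\bigoplus S^\nu Q\ot S^{\nu'}W$ shows that
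\begin{equation}\label{filtration}
\parbox{0.82\textwidth}{$\EE^\la$ has a filtration with factors $S^\nu Q$, $\nu\subset\la$, in which $\nu=\la$ occurs once.}
\end{equation}

The action of $P$ is $S$-linear, so $\mathbb E_W$ also defines a $\GL(W)$-equivariant vector bundle on $X\times\we^2W^*$. Let $\mathbb E_z$ be its restriction to $X\times\{z\}$.

\begin{lem}\label{fiber-lem}
If $z$ has rank $2r$ and $c=w-2r$, then
$$\mathbb E_z\simeq(\we^\bullet V)^{\ot r}\ot\we^\bullet(Q^{\oplus c})\ot\OO(r).$$
In particular, $\mathbb E_z$ is a direct sum of bundles $S^\nu Q(r)$ with $\nu_1\le c$.
\end{lem}

\begin{proof}
An orthogonal sum of forms gives a tensor product of $P$-modules, and $D_b=0$ for the zero form. It remains to treat the case $w=2$, $z_{12}=1$. Let $\hat q_i$ be the multiplication by $q_i\ot y_1$, and let $\hat u_j=\partial_{j2}$. These operators anticommute, so they define an action of the algebra $\we^\bullet V$ on $\we^\bullet(Q\ot W)$. Applying it to the line $\we^n(Q\ot y_2)$ gives a $\GL(Q)$-isomorphism
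$$\we^\bullet V\ot\det Q\to\we^\bullet(Q\ot W).$$
The operator $D_b$ kills this line, and $[D_b,\hat q_i]=\sum_jb_{ij}\hat u_j$, $[D_b,\hat u_j]=0$. So the isomorphism is $P$-equivariant.
\end{proof}

The next lemma passes from the bundles $\mathbb E_z$ to the bundles $\EE^\la$. The Koszul complex used in part (ii) is a counterpart of the resolutions of Schur functors found in \cite{F-dual}.

\begin{lem}\label{family-lem}
Let $F$ be a vector bundle on $X$, and let $w\ge1$.

\noindent
(i) Suppose that $\Hom^i(S^\nu Q(r),F)=0$ whenever $r\ge0$, $\nu_1\le w-2r$ and $i>\binom{w-2r}2$. Then $\Hom^{>0}(\EE^\la,F)=0$ for all $\la$ with $\la_1\le w$.

\noindent
(ii) Suppose that $\Hom^*(S^\nu Q(r),F)=0$ whenever $r\ge1$ and $\nu_1\le w-2r$. Then the set
$$\Sigma=\{\la:\ \la_1\le w,\ \Hom^*(\EE^\la,F)\ne0\}$$
is finite. If $\la_1\le w$ and no element of $\Sigma$ properly contains $\la$, then
$$\Hom^*(S^{\pi_w(\la)}Q,F)\simeq\Hom^*(\EE^\la,F)[-\tbinom w2].$$
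\end{lem}

\begin{proof}
Consider $K=R\Gamma(X,\mathbb E_W\ot F^*\ot\omega_X)[d]$, a $\GL(W)$-equivariant perfect complex of $S$-modules. Serre duality and base change give
\begin{equation}\label{K-eq}
H^{-i}(K)=\bigoplus_{\la_1\le w}\Hom^i(\EE^\la,F)^*\ot S^{\la'}W,\qquad
H^{-i}(K\ot^L_Sk(z))=\Hom^i(\mathbb E_z,F)^*.
\end{equation}

\noindent
(i) Suppose that $\bigoplus_{i>0}H^{-i}(K)\ne0$. Its support is closed and $\GL(W)$-invariant, so it is the closure of the set of forms of some corank $c$. Let $\mathfrak p$ be its generic point. The regular local ring $S_{\mathfrak p}$ has dimension $\binom c2$. By \eqref{K-eq}, Lemma \ref{fiber-lem} and the hypothesis, the minimal complex of free modules representing $K_{\mathfrak p}$ lies in degrees $[-\binom c2,0]$. Its cohomology in negative degrees has finite length. By the acyclicity lemma \cite[Lemme 1.8]{PSz}, a complex of free modules with this property, whose length does not exceed the depth of the ring, is exact in negative degrees. This contradicts the choice of $\mathfrak p$.

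\smallskip\noindent
(ii) By Lemma \ref{fiber-lem}, $K$ is supported at $z=0$. So its cohomology is finite-dimensional and $\Sigma$ is finite. Put $p=\binom w2$ and $\pi=\pi_w(\la)$. The Koszul resolution of $k(0)$ gives a $\GL(W)$-equivariant spectral sequence with terms $\we^{p-j}(\we^2W)\ot H^*(K)[p-j]$, $0\le j\le p$. It converges to
$$H^*(K\ot^L_Sk(0))=\bigoplus_\nu\Hom^*(S^\nu Q,F)^*\ot S^{\nu'}W.$$
We have $S^{\pi'}W=S^{\la'}W\ot\we^p(\we^2W)$. Hence $S^{\pi'}W$ occurs in $\we^{p-j}(\we^2W)\ot S^{\nu'}W$ only if $S^{\nu'}W$ occurs in $S^{\la'}W\ot\we^j(\we^2W)$, and then $\nu\supset\la$. For $\nu\in\Sigma$ this forces $\nu=\la$ and $j=0$. Taking the $S^{\pi'}W$-isotypic part of the spectral sequence gives the result.
\end{proof}

From now on we work with the set of diagrams
$$Y=\{\la:\ \la_1+\la'_1\le N\}.$$
We denote by $\mathsf r_t\la$ the diagram $\la$ with its first $t$ rows deleted, and by $\mathsf c_t\la$ the diagram $\la$ with its first $t$ columns deleted.

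\begin{thm}\label{van-thm}
Let $\la,\mu\in Y$.

\noindent
(i) If $1\le t\le n$ and $\Hom^*(\EE^\la(t),\EE^\mu)\ne0$, then $\la_i+\mu'_{t+1-i}\ge N-t$ for $1\le i\le t$.

\noindent
(ii) If $t\ge0$, $t+\la_1+\mu'_{t+1}\le N$ and $\Hom^*(\EE^\la(t),\EE^\mu)\ne0$, then $\mathsf r_t\la\subset\mathsf c_t\mu$.

\noindent
(iii) One has $\Hom^*(\EE^\la,S^\nu Q)=0$ for $\nu\subsetneq\la$, and $\Hom^*(\EE^\la,S^\la Q)=k$. In particular, $\EE^\la$ is exceptional.

\noindent
(iv) If $t\ge0$ and $\la_1+\mu'_1\le N+2t$, then $\Hom^{>0}(\EE^\la,\EE^\mu(t))=0$.
\end{thm}

\begin{proof}
Part (i) follows from \eqref{filtration} and Lemma \ref{Schur-lem}(i). For $\la=\emptyset$ we have $\EE^\la=\OO$, so (ii) and (iii) are clear, and (iv) follows from Lemma \ref{Schur-lem}(iv). Assume now that $w=\la_1\ge1$.

\smallskip\noindent
(ii) Choose $\nu\subset\mu$ such that $\Hom^*(\EE^\la,F)\ne0$ for $F=S^\nu Q(-t)$. If $r\ge1$ and $\kappa_1\le w-2r$, then $t+r\le t+w-r\le n$ and
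$$\kappa_1+\nu'_{t+r}\le w-2r+\mu'_{t+1}<N-(t+r).$$
So $\Hom^*(S^\kappa Q(r),F)=0$ by Lemma \ref{Schur-lem}(i), and Lemma \ref{family-lem}(ii) applies to $F$. Let $\tilde\la\supset\la$ be a maximal element of $\Sigma$. Then $\Hom^*(S^{\pi_w(\tilde\la)}Q,F)\ne0$, and Lemma \ref{Schur-lem}(ii) gives the middle inclusion in
$$\mathsf r_t\la\subset\mathsf r_t\tilde\la\subset\mathsf c_t\nu\subset\mathsf c_t\mu.$$

\noindent
(iii) The preceding argument applies with $t=0$ and $\mu=\la$. It shows that for $F=S^\nu Q$, $\nu\subset\la$, every element of $\Sigma$ is contained in $\nu$. This gives the first assertion. For $\nu=\la$ it shows that no element of $\Sigma$ properly contains $\la$, so the second follows from Lemmas \ref{family-lem}(ii) and \ref{Schur-lem}(iii). The last follows from \eqref{filtration}.

\smallskip\noindent
(iv) We check the hypothesis of Lemma \ref{family-lem}(i) for $F=S^\nu Q(t)$, $\nu\subset\mu$. For $r\le t$ it holds by Lemma \ref{Schur-lem}(iv). Let $u=r-t\ge1$ and $\kappa_1\le w-2r$. Then $u\le n$ and
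$$\kappa_1+\nu'_u\le\la_1+\mu'_1-2r\le N-2u<N-u.$$
So $\Hom^*(S^\kappa Q(r),F)=0$ by Lemma \ref{Schur-lem}(i).
\end{proof}

The Kuznetsov--Polishchuk object attached to $\la\in Y$ is characterized by two properties (see \cite[Section 2.5]{F-LG}). It lies in the subcategory of the equivariant derived category generated by the $S^\nu Q$ with $\nu\subset\la$. Its equivariant Ext-groups to these bundles are $0$ for $\nu\ne\la$ and $k$ for $\nu=\la$. By \eqref{filtration} and Theorem \ref{van-thm}(iii), this object is our $\EE^\la$. Thus part (iii), and part (ii) for $t=0$ and diagrams in a common block, recover results of \cite{KP}. We can now state the result of Fonarev that we use.

\begin{thm}[\cite{KP}, \cite{F-LG}]\label{Fon-thm}
The bundles $\EE^\la(t)$ with $0\le t\le n$, $\la'_1\le t$ and $\la_1\le n-t$, ordered by $t$ and then compatibly with inclusion of diagrams, form a full exceptional collection on $X$.
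\end{thm}

\section{A cyclic symmetry of Young diagrams}

For $\la\in Y$, let $\si\la$ be obtained from $\la$ by deleting the first row and adjoining on the left a column of length $n-\la_1$. This is the symmetry of \cite{Suter}; the same operation underlies the staircase complexes of \cite{F-LG}. We prove the properties that we need. Let $R_t$ be the rectangle with $t$ rows and $N-t$ columns.

\begin{lem}\label{Suter-lem}
(i) The set $Y$ has $2^n$ elements and $\si$ is a permutation of $Y$. The length $o(\la)$ of the orbit of $\la$ divides $N$, and $N/o(\la)$ is odd. The number of orbits is $b_n$.

\noindent
(ii) For $1\le t\le n$, the map $\si^t$ is a bijection from $\{\la\in Y:\la_1\le N-t\}$ to $\{\mu\in Y:\mu'_1\le N-t\}$. The diagram $\mu=\si^t\la$ is determined by
$$\mu'_{t+1-i}=N-t-\la_i\quad(1\le i\le t),\qquad \mathsf c_t\mu=\mathsf r_t\la.$$

\noindent
(iii) For all $\la\in Y$ and $1\le t\le n$ one has $|\si^t\la|=|\la|+t(N-t)-2|\la\cap R_t|$.
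\end{lem}

\begin{proof}
(i) Pairs $(\la,h)$ with $0\le h\le N$ and $\la\subset R_h$ correspond to binary words of length $N$. To get the word, follow the boundary of $\la$ from the upper right to the lower left corner of $R_h$, writing $1$ for a step left and $0$ for a step down. The word begins with $0$ exactly when $h=N-\la_1$. So $Y$ is identified with the set of words beginning with $0$.

Consider the permutation $\rho(a_1\ldots a_N)=a_2\ldots a_N(1-a_1)$. It sends $(\la,h)$ to $(\la,h+1)$ if $a_1=1$, and to $(\si\la,h-1)$ if $a_1=0$. Thus $\si$ is the first return map of $\rho$ to $Y$. Since $\rho^N$ interchanges the letters $0$ and $1$, every $\rho$-orbit has length $2o$ with $N/o$ an odd integer, and exactly $o$ of its words begin with $0$. An element of order $e$ in $\langle\rho\rangle=\Z/2N$ fixes $2^{N/e}$ words if $e$ is odd, and none if $e$ is even. Burnside's lemma now gives \eqref{bn-eq}.

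\smallskip\noindent
(ii) For $t=1$ the formulas are the definition of $\si$. Suppose that they hold for $t$ and that $\la_1\le N-t-1$. Then $\mu'_t\ge1$, so $\mu_1=t+\la_{t+1}$. Applying $\si$ shortens all nonempty columns of $\mu$ by one and adjoins a column of length $N-t-1-\la_{t+1}$. This gives the formulas for $t+1$. So $\si^t$ maps the first set injectively into the second, and transposition shows that they have the same size.

\smallskip\noindent
(iii) If $\la_1\le N-t$, this follows from (ii). Otherwise $\la'_1<t$, and it follows from (ii) applied to $\la=\si^{N-t}(\si^t\la)$.
\end{proof}

To compare diagrams we perturb the number of boxes, setting
$$\|\la\|=\sum_{j=1}^n\la'_j\,(1+N^{j-N-1}).$$
For $\la\in Y$ all $\la'_j$ are less than $N$. Hence $0\le\|\la\|-|\la|<1/2$, and $\la$ is determined by $\|\la\|$. The resulting total order on $Y$ compares diagrams first by the number of boxes and then lexicographically.

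\begin{lem}\label{key-lem}
Let $\la,\mu\in Y$ and $1\le t\le n$. If $\mu\ne\si^t\la$ and $\Hom^*(\EE^\la(t),\EE^\mu)\ne0$, then
$$\|\la\|+\|\mu\|>\|\si^t\la\|+\|\si^{-t}\mu\|.$$
\end{lem}

\begin{proof}
For $1\le i\le t$ put $a_i=\min(\la_i,N-t)$ and $a'_i=\min(\mu'_{t+1-i},N-t)$. By Theorem \ref{van-thm}(i), $a_i+a'_i\ge N-t$. Since $\si^{-t}=\si^{N-t}$, Lemma \ref{Suter-lem}(iii) gives
\begin{equation}\label{area-eq}
|\la|+|\mu|-|\si^t\la|-|\si^{-t}\mu|=2\sum_{i=1}^t\bigl(a_i+a'_i-(N-t)\bigr).
\end{equation}
If this number is positive, it is at least $2$ and we are done. So assume that $a_i+a'_i=N-t$ for all $i$.

We claim that either $\la_1,\mu'_1\le N-t$ or $\la'_1,\mu_1\le t$. Indeed, if $\la_1>N-t$, then $\la'_1<t$ and $a'_1=0$, whence $\mu_1<t$. If $\mu'_1>N-t$, then $\mu_1<t$ and $a_t=0$, whence $\la'_1<t$. The substitution $(\la,\mu,t)\mapsto(\mu,\la,N-t)$ interchanges the two alternatives. It preserves the hypotheses of the lemma by Serre duality, and it preserves both the conclusion and the left side of \eqref{area-eq}. So we may assume that $\la_1,\mu'_1\le N-t$.

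Now $\la_i+\mu'_{t+1-i}=N-t$ for $1\le i\le t$. In particular $t+\la_1+\mu'_{t+1}\le N$, and Theorem \ref{van-thm}(ii) gives $\mathsf r_t\la\subset\mathsf c_t\mu$. By Lemma \ref{Suter-lem}(ii), the diagram $\si^t\la$ consists of the first $t$ columns of $\mu$ followed by $\mathsf r_t\la$. Likewise, $\si^{-t}\mu$ consists of the first $t$ rows of $\la$ followed by $\mathsf c_t\mu$. The set of boxes $\theta=\mathsf c_t\mu\setminus\mathsf r_t\la$ is nonempty because $\mu\ne\si^t\la$. Writing $(i,j)$ for the box in row $i$ and column $j$, we get
$$\|\mu\|-\|\si^t\la\|=\sum_{(i,j)\in\theta}(1+N^{j+t-N-1})>\sum_{(i,j)\in\theta}(1+N^{j-N-1})=\|\si^{-t}\mu\|-\|\la\|,$$
as required.
\end{proof}

\section{Strong exceptional collections on $LG(n,2n)$}

On $Y\times\Z/N$ consider the equivalence relation generated by $(\la,t)\sim(\si\la,t-1)$. Since $\si^N$ is the identity, each class contains exactly one pair with a given $t$. So there are $2^n$ classes.

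Let $\Omega$ be the convex set of functions $f:\Z/N\to\mathbb R$ such that
$$f(t-1)-2f(t)+f(t+1)\le2\quad\text{for all }t.$$
For $f\in\Omega$, call a pair $(\la,t)$ {\it $f$-minimal} if it minimizes $\|\la\|+f(t)$ in its class. An {\it $f$-selection} is a set consisting of one $f$-minimal pair from each class. To an $f$-selection we attach the $2^n$ bundles $\EE^\la(t)$, where $t$ is taken in $[0,n]$. We order them by $t$ and then by $\|\la\|$.

\begin{lem}\label{swap-lem}
Suppose that two exceptional collections of the same length on $X$ have all members but one in common. If one of them is full, then so is the other.
\end{lem}

\begin{proof}
The common members generate an admissible subcategory $\CC$. Mutating the full collection, we see that $\CC^\perp$ is generated by one exceptional object (see \cite{Bondal}). The remaining member of the other collection is not in $\CC$, since the classes of an exceptional collection are independent in $K_0(X)$. So its projection to $\CC^\perp\simeq\Db(k)$ is nonzero. The subcategory generated by the other collection is admissible, hence closed under direct summands. It therefore contains both $\CC$ and $\CC^\perp$.
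\end{proof}

\begin{thm}\label{family-thm}
For every $f\in\Omega$, the bundles attached to any $f$-selection form a full strong exceptional collection on $X$. Any two members $E,E'$ satisfy $\Hom^{>0}(E,E'\ot\omega_X^{-a})=0$ for all $a\ge0$. The collection of Theorem \ref{Fon-thm} is of this form.
\end{thm}

\begin{proof}
{\bf Step 1.} {\it If $(\la,t)$ and $(\mu,t+u)$ are $f$-minimal, where $u\ge0$ is an integer, then $\la_1+\mu'_1\le N+u$.}

We have $|\si\la|=|\la|+n-2\la_1$ and $|\si^{-1}\mu|=|\mu|+n-2\mu'_1$. Comparing the two pairs with $(\si\la,t-1)$ and $(\si^{-1}\mu,t+u+1)$ gives
$$2\la_1<n+f(t-1)-f(t)+\tfrac12,\qquad 2\mu'_1<n+f(t+u+1)-f(t+u)+\tfrac12.$$
The terms involving $f$ add up to a sum of $u+1$ second differences. Hence $2(\la_1+\mu'_1)<2n+2(u+1)+1$, which is the claim.

\smallskip\noindent
{\bf Step 2.} {\it The collection is exceptional and has the stated vanishing.}

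Its members are exceptional by Theorem \ref{van-thm}(iii). Let $(\la,t)$ and $(\mu,s)$ be selected pairs. If $s=t$, then Step 1 and Theorem \ref{van-thm}(ii) show that $\Hom^*(\EE^\la,\EE^\mu)=0$ unless $\la\subset\mu$. If $u=t-s\in[1,n]$, then $\mu\ne\si^u\la$, because the two pairs lie in different classes. By minimality,
$$\|\la\|+f(t)\le\|\si^u\la\|+f(s),\qquad\|\mu\|+f(s)\le\|\si^{-u}\mu\|+f(t).$$
Adding these and applying Lemma \ref{key-lem}, we get $\Hom^*(\EE^\la(t),\EE^\mu(s))=0$. Finally, whenever $s+aN\ge t$, Step 1 and Theorem \ref{van-thm}(iv) give $\Hom^{>0}(\EE^\la(t),\EE^\mu(s+aN))=0$.

\smallskip\noindent
{\bf Step 3.} {\it The collection of Theorem \ref{Fon-thm} comes from an $f_0$-selection, where $f_0(t)=-t(n-t)$ for $0\le t\le n$.}

The second differences of $f_0$ equal $2$ for $0<t<n$ and $1-n$ for $t=0,n$, so $f_0\in\Omega$. Let $\la'_1\le t$ and $\la_1\le n-t$. For $1\le j\le t$ we have $|\la\cap R_j|\le j(n-t)$, so Lemma \ref{Suter-lem}(iii) gives
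$$|\si^j\la|-|\la|+f_0(t-j)-f_0(t)\ge j(2t-n+1-j)+j(n-2t+j)=j.$$
For $1\le j\le n-t$ we have $|\la\cap R_{N-j}|\le jt$, so
$$|\si^{-j}\la|-|\la|+f_0(t+j)-f_0(t)\ge j(n+1-j-2t)+j(2t-n+j)=j.$$
Thus $(\la,t)$ is the only $f_0$-minimal pair in its class. There are $\sum_t\binom nt=2^n$ such pairs, so they represent all the classes.

\smallskip\noindent
{\bf Step 4.} {\it Fullness.}

Any two $f$-selections are connected by a chain of $f$-selections in which one pair changes at a time. By Step 2 and Lemma \ref{swap-lem}, either all of them give full collections or none does. If $g\in\Omega$ is close enough to $f$, then every $g$-minimal pair is $f$-minimal, so every $g$-selection is an $f$-selection. Hence fullness is a locally constant property of $f\in\Omega$. It holds for $f_0$ by Step 3 and Theorem \ref{Fon-thm}, and $\Omega$ is connected.
\end{proof}

Let $B\subset Y$ consist of the smallest diagram in each $\si$-orbit, with respect to $\|\cdot\|$. For $0\le t\le n$ put
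$$\BB_t=(\EE^\la:\ \la\in B,\ o(\la)>t),$$
ordered by $\|\la\|$.

\begin{thm}\label{main-thm}
(i) $(\BB_0,\BB_1(1),\ldots,\BB_n(n))$ is a full strong Lefschetz exceptional collection of homogeneous vector bundles on $LG(n,2n)$.

\noindent
(ii) One has $\Hom^{>0}(E,E'(t))=0$ for all $E,E'\in\BB_0$ and all $t\ge0$.

\noindent
(iii) The block $\BB_0$ has $b_n$ elements. If all members of a full exceptional collection on $LG(n,2n)$ are twists of $s$ objects by line bundles, then $s\ge b_n$.
\end{thm}

\begin{proof}
Take $f=0$. The minimal pairs are all the $(\la,t)$ with $\la\in B$. Two of them are equivalent exactly when they have the same $\la$ and their twists are congruent modulo $o(\la)$. So the pairs with $0\le t<o(\la)$ form a selection, and (i) follows from Theorem \ref{family-thm}. Part (ii) follows from Step 1 of its proof and Theorem \ref{van-thm}(iv).

By Lemma \ref{Suter-lem}(i), $|B|=b_n$. For the lower bound we evaluate equivariant classes at an element of finite order, a method taken from \cite{Pol}. Let $\xi$ be a primitive $2N$-th root of unity, and let $g\in\Sp(V)$ have eigenvalues $\xi^{\pm1},\ldots,\xi^{\pm n}$. These are distinct, so $g$ has $2^n$ fixed points $p_I$ on $X$, all nondegenerate. We index them by the subsets $I\subset\{1,\ldots,n\}$, so that $g$ acts on the fiber of $\OO(1)$ at $p_I$ by $\xi^{-d+2\sum_{i\in I}i}$.

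Every exceptional object admits an $\Sp(V)$-equivariant structure \cite[Lemma 2.2]{Pol}. Choose such structures on the $s$ objects, and hence on all members $E_1,\ldots,E_{2^n}$ of the collection. For an equivariant object $E$ let $v(E)\in k^{2^n}$ be the vector of alternating traces of $g$ on the derived fibers of $E$ at the points $p_I$. The matrix of alternating traces $\tr(g,\Hom^*(E_i,E_j))$ is unitriangular. By the Lefschetz fixed point formula, its $j$-th column is the image of $v(E_j)$ under a linear map independent of $j$. So the vectors $v(E_j)$ form a basis of $k^{2^n}$.

Twisting by $\OO(1)$ acts on these vectors by a diagonal operator $L$. Thus $k^{2^n}$ is generated by $s$ vectors over $k[L^{\pm1}]$, and every eigenspace of $L$ has dimension at most $s$. One of the eigenspaces has dimension
$$\#\Bigl\{I:\ \sum_{i\in I}i\equiv0\bmod N\Bigr\}=\frac1N\sum_{\eta^N=1}\ \prod_{i=1}^n(1+\eta^i).$$
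If $\eta$ has order $e$, the product is $2^{N/e-1}$ for odd $e$ and $0$ for even $e$. So this dimension is $b_n$.
\end{proof}

For $n=4$ the set $B$ consists of $\emptyset,(1),(1,1),(2,1)$, with orbit lengths $5,5,5,1$. This is the collection of \cite{PS}, with its bundle $E$ replaced by the mutation $F_1=\EE^{(2,1)}$. For $n=5$ the diagrams are $\emptyset,(1),(1,1),(2),(2,1),(2,2)$, with orbit lengths $6,6,6,6,6,2$.

\section{Rectangular collections and the cones over $LG(n,2n)$}

Fix a factorization $N=m\ell$ and write $F\langle j\rangle=F(jm)$. The ring
$$R=\bigoplus_{j\ge0}H^0(X,\OO\langle j\rangle)$$
is a normal Gorenstein domain of dimension $d+1$, generated in degree one, with canonical module $R(-\ell)$. Following \cite{VdB}, a {\it noncommutative crepant resolution} of $R$ is an algebra $\Lambda=\End_R(M)$, where $M\ne0$ is a finitely generated reflexive module, such that $\Lambda$ has finite global dimension and is a maximal Cohen--Macaulay $R$-module. We call it {\it non-negatively graded} if $M$ is graded and $\Lambda_{<0}=0$.

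Such resolutions were obtained from Lefschetz collections by Kuznetsov \cite{Kuz}, and for cones over Grassmannians with coprime parameters by Doyle \cite{Doyle}. The general mechanism in Steps 2 and 3 below is also known (compare \cite{MM}); we include the arguments for completeness.

\begin{thm}\label{cone-thm}
The following conditions are equivalent.

\noindent
(a) The number $\ell$ is a power of $2$ (possibly $1$).

\noindent
(b) There is a full strong exceptional collection of vector bundles on $X$ of the form $(\cA,\cA\langle1\rangle,\ldots,\cA\langle\ell-1\rangle)$.

\noindent
(c) There is a semiorthogonal decomposition of $\Db(X)$ with components $\CC,\CC\langle1\rangle,\ldots,\CC\langle\ell-1\rangle$.

\noindent
(d) The ring $R$ has a non-negatively graded noncommutative crepant resolution.
\end{thm}

\begin{proof}
Clearly (b) implies (c). Condition (c) implies (a), because $K_0(X)$ has rank $2^n$.

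\smallskip\noindent
{\bf Step 1.} {\it (a) implies (b).}

For $\la\in B$ the number $e=N/o(\la)$ is odd. So it divides $m$, and $\gcd(m,o(\la))=m/e=o(\la)/\ell$. Hence the integers
$$a+jm,\qquad 0\le a<o(\la)/\ell,\quad 0\le j<\ell,$$
lie in $[0,n]$ and represent each residue modulo $o(\la)$ once. They define a selection for $f=0$. By Theorem \ref{family-thm} we get (b), where $\cA$ consists of the bundles $\EE^\la(a)$ with $\la\in B$ and $0\le a<o(\la)/\ell$.

\smallskip\noindent
{\bf Step 2.} {\it (a) implies (d).}

Let $A$ be the direct sum of the members of $\cA$, and put $M=\bigoplus_jH^0(X,A\langle j\rangle)$. Then $\Lambda=\End_R(M)=\bigoplus_j\Hom(A,A\langle j\rangle)$. Step 1, Theorem \ref{main-thm}(ii) and Serre duality show that
\begin{equation}\label{A-eq}
\Hom^*(A,A\langle j\rangle)\ \text{ is }
\begin{cases}
\text{concentrated in degree }0 & \text{for } j\ge0,\\
\text{zero} & \text{for } -\ell<j<0,\\
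\text{concentrated in degree }d & \text{for } j\le-\ell.
\end{cases}
\end{equation}
So $\Lambda_{<0}=0$, and $\Lambda$ is maximal Cohen--Macaulay.

Consider the exact functor $\Phi(F)=\bigoplus_{j\ge0}\RHom(A,F\langle j\rangle)$ from $\Db(X)$ to the derived category of graded right $\Lambda$-modules. By \eqref{A-eq}, $\Phi(A\langle-i\rangle)=\Lambda(-i)$ for $0\le i<\ell$. The summands of these bundles generate $\Db(X)$, so $\Phi(F)$ is perfect for every $F$. The complex $\Phi(A\langle-\ell\rangle)$ has two cohomology modules, $\Lambda(-\ell)$ and $\Lambda_0^*$. Hence $\Lambda_0^*$ has finite projective dimension over $\Lambda$.

The algebra $\Lambda_0=\End(A)$ is directed, so every simple $\Lambda_0$-module has a finite resolution by sums of summands of $\Lambda_0^*$. Thus all simple graded $\Lambda$-modules have finite projective dimension. As $\Lambda$ is non-negatively graded and finite over $R$, it has finite global dimension.

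\smallskip\noindent
{\bf Step 3.} {\it (d) implies (c).}

Away from the vertex, $R$ is regular and $\End_R(M)$ is locally free. So $M$ is locally free there by \cite[Theorem 4.4]{AG}. Thus $M$ comes from a vector bundle $A$ on $X$, and $\Lambda=\bigoplus_j\Hom(A,A\langle j\rangle)$. The Cohen--Macaulay property says that $\Hom^i(A,A\langle j\rangle)=0$ for $0<i<d$. Together with $\Lambda_{<0}=0$ and Serre duality, this gives \eqref{A-eq}.

Taking the degree zero parts of minimal graded resolutions, we see that $\Lambda_0$ has finite global dimension. So the thick subcategory $\CC$ generated by $A$ is equivalent to $\Db(\Lambda_0)$ and is admissible. By \eqref{A-eq}, the subcategories $\CC\langle-\ell\rangle,\ldots,\CC\langle-1\rangle$ are semiorthogonal. Let $\TT$ be the admissible subcategory that they generate.

Let $P_\bullet$ be the minimal graded projective resolution of the $\Lambda$-module $\Lambda_0$. It is finite, $P_0=\Lambda$, and the other terms are generated in positive degrees. The trace form identifies the graded bimodule $\Lambda$ with $\Hom_R(\Lambda,R)$, so
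$$\RHom_\Lambda(\Lambda_0,\Lambda)=\RHom_R(\Lambda_0,R)=\Lambda_0^*(\ell)[-d-1].$$
Thus $\Hom_\Lambda(P_\bullet,\Lambda)$ is a minimal resolution of a module concentrated in degree $-\ell$, and its terms are generated in degrees at least $-\ell$. It follows that the $P_i$ with $i>0$ are generated in degrees $1,\ldots,\ell$.

The complex $P_\bullet\ot_\Lambda M$ is exact away from the vertex, and the associated complex of bundles shows that $A\in\TT$. Hence $\TT\langle1\rangle\subset\TT$, so $A\langle j\rangle\in\TT$ for all $j\ge0$. By ampleness, an object $F$ with $\Hom^*(F,A\langle j\rangle)=0$ for all $j\ge0$ is zero. Therefore $\TT=\Db(X)$, and twisting gives (c).
\end{proof}

\end{document}
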